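\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ES}{\mathscr{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\codim}{codim}

\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{introth}{Theorem}
\renewcommand{\theintroth}{\Alph{introth}}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
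\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\title[Stratifications by counting roots]{Stratifications of Shimura
varieties of abelian type by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shen and Zhang on the Newton strata
of a Shimura variety of abelian type at a prime of good reduction:
non-emptiness, dimension, closure relation and purity of the boundary. The
proof works for every prime and does not assume the Hodge type case. A count
of roots replaces Rapoport-Zink spaces and the dimension formula for affine
Deligne-Lusztig varieties, and lifting a point to characteristic zero
replaces the twisting of $p$-divisible groups. We also recover the companion
theorems on Ekedahl-Oort strata and central leaves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

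\section*{Introduction}

The special fiber of a Shimura variety at a good prime is divided into Newton
strata, Ekedahl-Oort strata and central leaves. For Shimura varieties of
abelian type, the basic properties of these subvarieties were established by
Shen and Zhang \cite{SZ}. Their theorem on Newton strata stands at the end of
a long chain of results on Rapoport-Zink spaces and affine Deligne-Lusztig
varieties. The purpose of this paper is to prove it without that chain. No
result of \cite{SZ} is used.

Let $(\bG,X)$ be a Shimura datum of abelian type, with a reductive model of
$\bG$ over $\Z_p$. Fix a level $\bG(\Z_p)K^p$ with $K^p$ small and a place of
the reflex field over $p$. Let $\ES$ be the integral canonical model
(\cite{Ki10,KM}), base changed to $O=\Z_p^{\mathrm{ur}}$, and let $S$ be its
special fiber over $k=\overline{\mathbb{F}}_p$. We write $G$ for the
\emph{adjoint} group of $\bG_{\Z_p}$ and $\mu$ for the Hodge cocharacter. A
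point $x\in S(k)$ has an invariant $c(x)$ in the set $C(G,\mu)$ of
$F$-crystals with $G$-structure of type $\mu$; see \ref{ss:abelian}. The
central leaves are the fibers of $c$. The Newton strata $S^b$ and the
Ekedahl-Oort strata $S^w$ are the fibers of its composites with the natural
maps to the Kottwitz set $(B(G,\mu),\leq)$ and to the set
$({}^JW_G,\preceq)$ of minimal coset representatives attached to $\mu$.
Replacing $G$ by $\bG$ changes neither these two posets (\cite{Ko97} 6.5) nor
the numbers below.

Let $\rho$ be the half-sum of the positive roots. For $[b]\in B(G,\mu)$, let
$\nu(b)$ be the dominant Newton point, $J_b$ the $\sigma$-centralizer, and
$\df(b)=\mathrm{rank}_{\Q_p}G-\mathrm{rank}_{\Q_p}J_b$. The main theorem is
the following (\cite{SZ} Theorem A).

\begin{introth}\label{A}
For every $[b]\in B(G,\mu)$, the stratum $S^b$ is non-empty, locally closed,
and of pure dimension
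\[\langle\rho,\mu+\nu(b)\rangle-\tfrac12\df(b).\]
We have $\overline{S^b}=\bigcup_{[b']\leq[b]}S^{b'}$, and every irreducible
component of $\overline{S^b}\setminus S^b$ has codimension one in
$\overline{S^b}$.
\end{introth}

In the Hodge type case, see \cite{Lee,KMS} for the non-emptiness and
\cite{Ha17,Zh15} for the dimension and the closure. As far as we know, every
earlier proof in this generality passes through the dimension of affine
Deligne-Lusztig varieties. That dimension is found by reduction to superbasic
classes \cite{GHKR} and a combinatorial study of semi-modules
\cite{Vi06,Ha15b}, carried over to mixed characteristic in \cite{Zhu}. It is
then transferred to $S$ by uniformization or by an almost product structure.

The tools we set up for Theorem \ref{A} also give Theorems B and C of
\cite{SZ}.

\begin{introth}\label{B}
For $w\in{}^JW_G$, the stratum $S^w$ is locally closed, smooth and
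quasi-affine, all its components have dimension $l(w)$, and
$\overline{S^w}=\bigcup_{w'\preceq w}S^{w'}$. If $p>2$, it is non-empty.
\end{introth}

\begin{introth}\label{C}
Let $c\in C(G,\mu)$ lie over $[b]$. The leaf $S^c$ is smooth and closed in
$S^b$, and all its components have dimension $\langle2\rho,\nu(b)\rangle$. If
$p>2$, it is non-empty.
\end{introth}

For their Hodge type cases, see \cite{Zh18,GK} and \cite{Ha17,Zh15}
respectively. Madapusi and Youcis \cite{MY}, building on \cite{IKY}, have
recently used syntomic methods to prove the non-emptiness of all three kinds
of strata, also for $p=2$, and the smoothness of the map to $G$-zips. The
relations between the strata in \cite{SZ} Theorem D are applications of the
three theorems and of other published work, and we do not revisit them.

The proof of Theorem \ref{A} has three steps. First, $c(x)$ can be read off
from the Galois representation at any unramified lift of $x$. This reduces
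everything to the Hodge type case. Second, a tangent space computation shows
that codimensions in $S$ can be computed in $G(W(k)/p^m)$. The third step is
the main point. We cover a Newton stratum by finitely many pieces, each of
dimension at most
\[\langle\rho,\mu+\nu(b)\rangle-\tfrac12\,l(w)\]
for a suitable element $w$ of the finite Weyl group. The inequality
$l(w)\geq\df(b)$ holds because a product of $l$ reflections fixes a subspace
of codimension at most $l$. Purity then turns this upper bound into the whole
theorem.

Several of these ideas have a history. Characterizing crystals on Shimura
varieties by Galois lattices is the point of view of Lovering \cite{Lo}.
Smooth maps to truncated objects appear in \cite{Zh15,Ho,MY}; we prove
directly the simple form that we need. Our pieces come from the decomposition
of the affine Grassmannian used by Nie \cite{Nie}, which generalizes the
semi-modules of de Jong and Oort. Nie studies the top-dimensional pieces,
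taking the dimension formula as known. Schremmer \cite{Sch} expresses the
defect as a minimal length in the Weyl group. The use of purity is Viehmann's
strategy (\cite{Vi13}, \cite{Vi15} Lemma 5.12), and our treatment of leaves
is close to that of Viehmann and Wu \cite{VWu} for loop groups. What we
believe to be new is the direct count of Lemma \ref{count}, and the resulting
proof of Theorem \ref{A}.

Apart from the structure theory of $p$-adic groups, Theorem \ref{A} uses the
basic properties of the integral models (\ref{hodge}, \ref{abelian}), standard
facts on $B(G)$, and Yang's purity theorem for $F$-crystals. All of these also
enter the earlier proofs. Theorems \ref{B} and \ref{C} use in addition the
classification of $G$-zips and Oort's quasi-affineness theorem in the Siegel
case. For their last sentences we rely, as \cite{SZ} does, on Kisin's theorem
on isogenies, and we claim no simplification of that step.

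In section 1 we reduce to the Hodge type case and construct local charts. In
sections 2, 3 and 4 we prove Theorems \ref{A}, \ref{B} and \ref{C}
respectively.

\section{Good reductions and local charts}

\subsection{Integral models of Hodge type}

\subsubsection{}
Let $W=W(k)$, $L=W[1/p]$ and $K=G(W)$, with Frobenius $\sigma$. Fix a maximal
torus and a Borel subgroup $T\subset B\subset G$ over $\Z_p$, and root
homomorphisms $u_\alpha$ over $W$. We take $\mu\in X_*(T)$ dominant; it is
minuscule. Let $P$ be the parabolic subgroup whose roots are those with
$\langle\alpha,\mu\rangle\geq0$. Write $\p\subset\g$ for the Lie algebras over
$W$, and put
\[d=\dim G/P=\langle2\rho,\mu\rangle,\qquad \mu'=\sigma(\mu).\]
We let $C(G,\mu)$ be the set of $K$-$\sigma$-conjugacy classes in
$K\mu'(p)K$. Applying $\sigma^{-1}$ gives the normalization of \cite{SZ}.

\subsubsection{}\label{hodge}
Choose a datum $(\bG_1,X_1)$ of Hodge type with the same adjoint datum as
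$(\bG,X)$, and with a reductive model $G_1$ over $\Z_p$ such that
$G_1^{\ad}=G$. Let $\ES_1$ be its integral canonical model over $O$ at some
small level, $S_1$ the special fiber, and $\A$ the abelian scheme on $\ES_1$.
The group $G_1$ is the stabilizer of tensors $s$ on a $\Z_p$-lattice
$\Lambda$, dual to the symplectic representation. The Hodge cocharacter
$\mu_1$, lifting $\mu$, has weight spaces $\Lambda_W=\Lambda^0\oplus\Lambda^1$.
The construction of $\ES_1$ gives the following, for every $p$ (\cite{Ki10}
1.2--1.5 and 2.3; \cite{KM}, in particular Theorem 2.12).

\begin{enumerate}
\item[(H1)] $\ES_1$ is smooth of relative dimension $d$. It is finite and
unramified over a moduli scheme of principally polarized abelian varieties.
\item[(H2)] $\V=H^1_{\dr}(\A/\ES_1)$ carries horizontal, Frobenius invariant
tensors $s_{\dr}$. \'Etale locally, $(\V,\mathrm{Fil}^1,s_{\dr})$ is
isomorphic to the constant triple $(\Lambda,\Lambda^1,s)$.
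\item[(H3)] Let $\tilde x$ lift $x\in S_1(k)$ to a finite extension of $O$.
The tower at $p$ gives a Galois representation $r$ with values in
$G_1(\Z_p)$, and $\Lambda_r$ is the dual Tate module of $\A_{\tilde x}$. The
comparison isomorphism $D_{\cris}(\Lambda_r[1/p])\cong D_x[1/p]$, where $D_x$
is the Dieudonn\'e module of $\A_x$, respects the tensors.
\item[(H4)] There is an additive tensor functor attaching to each lattice $Y$
in a crystalline representation a $W$-lattice $D(Y)\subset D_{\cris}(Y[1/p])$,
such that $D(\Lambda_r)=D_x$. (It is $\varphi^*\mathfrak{M}(Y)/u$, for the
Breuil-Kisin module $\mathfrak{M}(Y)$.)
\end{enumerate}

A trivialization $D_x\cong\Lambda_W$ respecting the tensors turns the
Frobenius into $b_x\sigma$, with $b_x\in G_1(W)\sigma(\mu_1)(p)G_1(W)$. Let
$c(x)\in C(G,\mu)$ be the class of its image in $G(L)$.

\subsection{Integral models of abelian type}\label{ss:abelian}

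\subsubsection{}\label{abelian}
Let $\ES^{\ad}$ be the model attached to the adjoint datum. By the
construction of the models, the natural maps $\ES\to\ES^{\ad}$ and
$\ES_1\to\ES^{\ad}$ are finite \'etale at compatible small levels
(\cite{Ki10} 3.4 with the errata in \cite{Ki17}; \cite{KM}). Moreover,
$\bG^{\ad}(\mathbb{A}_f^p)$ is transitive on the connected components of the
tower of the $\ES^{\ad}$ (\cite{Ki10} Lemma 2.2.5). By a \emph{Hecke map}
$\ES_1\to\ES^{\ad}$ we mean the natural map, from any small enough level,
followed by a prime to $p$ Hecke operator. Thus Hecke maps are finite \'etale
and their images cover $\ES^{\ad}$.

\begin{proposition}\label{descent}
If $f,f'$ are Hecke maps and $x,x'$ are $k$-points with $f(x)=f'(x')$, then
$c(x)=c(x')$.
\end{proposition}

\begin{proof}
Lift $f(x)$ to a point of $\ES^{\ad}(O)$. By \'etaleness it comes from lifts
of $x$ and of $x'$. Let $r,r'$ be their Galois representations. On generic
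fibers $f$ and $f'$ extend to the towers at $p$, so $r$ and $r'$ become
conjugate in $G(\Z_p)$. Apply $D_{\cris}$ to this conjugacy in every
representation of $G_{\Q_p}$. By (H3) we obtain a tensor automorphism of the
standard fiber functor over $L$, that is, an element $h\in G(L)$, and
$b_{x'}=hb_x\sigma(h)^{-1}$ in $G(L)$.

It remains to see that $h\in K$. The center $Z$ of $G_1$ is of multiplicative
type, so $Y=\mathrm{End}(\Lambda)^Z$ is a direct summand of the $G_1$-module
$\Lambda\otimes\Lambda^\vee$. By (H3) and (H4), our trivializations identify
both $D(Y_r)$ and $D(Y_{r'})$ with $Y_W$. As $Y$ is a representation of $G$,
the conjugacy is an isomorphism $Y_r\cong Y_{r'}$, and so $hY_W=Y_W$. Now
$G_L$ acts faithfully on $Y_L$, which contains $\mathrm{Lie}\,G_{1,L}$. The
stabilizer of $Y_W$ is therefore a bounded subgroup containing $K$, and it
equals $K$ by the Cartan decomposition.
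\end{proof}

We define $c$ on $\ES^{\ad}(k)$ by $c(f(x))=c(x)$, and on $S(k)$ by pullback.
If $\bG_1$ is chosen as in \cite{SZ}, this is the definition given there.

\begin{corollary}\label{reduction}
It suffices to prove Theorems \ref{A}, \ref{B} and \ref{C} for $S_1$, at all
small levels.
\end{corollary}

\begin{proof}
All the assertions other than non-emptiness ascend and descend along finite
\'etale surjections. (For the descent of quasi-affineness, take the norm of
the ample trivial bundle, \cite{EGA} 6.6.) By transitivity, each value of $c$
on $S_1$ is taken on every connected component of $\ES^{\ad}$. The image of
$\ES$ is a union of such components, so the value is taken on $S$.
\end{proof}

\begin{remark}
The Newton class of $x$ is obtained by applying $D_{\cris}$ to the tower at
$p$, which is defined over the reflex field. Since $\sigma^n(b)$ is
$\sigma$-conjugate to $b$, the Newton strata descend to the residue field of
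the chosen place of the reflex field.
\end{remark}

\subsection{Local charts}

\subsubsection{}\label{H}
Let $H=K\cap\mu(p)^{-1}K\mu(p)$; it is the preimage of $P(k)$ in $K$. It acts
on $K$ by
\[h*g=hg\Phi(h)^{-1},\qquad \Phi(h)=\mu'(p)\sigma(h)\mu'(p)^{-1},\]
and $g\mapsto g\mu'(p)$ identifies the set of orbits with $C(G,\mu)$. Let $V$
be the Verschiebung. Each $h\in H$ has unique coordinates $q\in P(W)$,
$a_\alpha\in W$, with
\begin{equation}\label{coord}
h=q\prod_{\langle\alpha,\mu\rangle=-1}u_\alpha(Va_\alpha),\qquad
\Phi(h)=\sigma\bigl(\mu(p)q\mu(p)^{-1}\bigr)
\prod_{\langle\alpha,\mu\rangle=-1}u_\alpha^\sigma(a_\alpha).
\end{equation}
We regard $K_m=G(W/p^m)$ as the smooth algebraic group $R\mapsto G(W_m(R))$
over $k$. Conjugation by $\mu(p)$ is an endomorphism of $P$ over $W$, so modulo
$p^m$ both expressions in \eqref{coord} are morphisms in $(q,a)$. Hence the
image $E_m$ of $(\mathrm{id},\Phi):H\to K_m\times K_m$ is a closed subgroup,
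and $*$ induces an algebraic action of $E_m$ on $K_m$.

\begin{proposition}\label{chart}
Let $x\in S_1(k)$ and $m\geq1$. There are an \'etale neighborhood $U$ of $x$
and a map $g:U(k)\to K$ with $c(y)=[g(y)\mu'(p)]$, such that the reduction
$g_m:U\to K_m$ is a morphism and
\[E_m\times U\to K_m,\qquad (e,y)\mapsto e*g_m(y)\]
is smooth.
\end{proposition}

\begin{proof}
Take an affine \'etale neighborhood of $x$ in $\ES_1$ with a trivialization
as in (H2) and \'etale coordinates $t_1,\dots,t_d$ vanishing at $x$. Let
$\tilde R$ be the $p$-adic completion of its ring, $R=\tilde R/p$ and
$U=\mathrm{Spec}\,R$. Lift the Frobenius by $\varphi(t_i)=t_i^p$. The Frobenius
$F:\varphi^*\V\to\V$ is divisible by $p$ on $\varphi^*\mathrm{Fil}^1$, becomes
invertible after this division, and fixes $s$. So $F=g\,\sigma(\mu_1)(p)$ with
$g\in G_1(\tilde R)$.

Write the connection as $\mathrm{d}+\theta$. Horizontality reads
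$\mathrm{d}F+\theta F=F\varphi^*\theta$. As $\varphi^*\theta$ vanishes at
$t=0$, we have $\mathrm{d}g\cdot g^{-1}=-\theta$ there. Modulo the stabilizer of
$\mathrm{Fil}^1$, $\theta$ is the Kodaira-Spencer map, which is injective by
(H1). Project $g$ to $G$. By comparing dimensions we see that
\begin{equation}\label{KS}
\mathrm{d}g\cdot g^{-1}:T_xU\to(\g/\p)\otimes k\quad\text{is bijective.}
\end{equation}
The Frobenius equivariant lift $\tilde R\to W(R)$ of the identity of $R$ sends
$t_i$ to $[t_i]$. The image of $g$ in $G(W(R))$ defines $g(y)$ and $g_m$, and
$c(y)=[g(y)\mu'(p)]$.

With $\epsilon^2=0$ we have
\[\mathrm{Lie}\,K_m=\bigoplus_{0\leq i<m}\g^{(i)},\qquad
\g^{(i)}=\g\otimes_WV^i[k\epsilon],\]
and each summand is stable under $\mathrm{Ad}(K)$. Consider the differential
of $(q,a,y)\mapsto hg_m(y)\Phi(h)^{-1}g_m(x)^{-1}$ at $(1,0,x)$. Since $\sigma$
has differential zero, varying $q$ gives all the $\p^{(i)}$. Since $t_i$ maps
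to $[t_i]$, varying $y$ gives a subspace of $\g^{(0)}$, which is a complement
of $\p^{(0)}$ by \eqref{KS}. Taking the $a_\alpha$ in $V^i[k\epsilon]$ gives,
modulo $\g^{(i)}$, a complement of $\p^{(i+1)}$ in $\g^{(i+1)}$. By induction on
$i$ the differential is onto. So $E_m\times U\to K_m$ is smooth at $(1,x)$.
Its smooth locus is $E_m$-stable, and it remains to shrink $U$.
\end{proof}

If $Z\subset K_m$ is $E_m$-stable, its preimage under this smooth map is
$E_m\times g_m^{-1}(Z)$. This gives the following.

\begin{corollary}\label{transfer}
On $E_m$-stable constructible sets, $g_m^{-1}$ commutes with closure and does
not decrease codimension. The preimage of an orbit is smooth and locally
closed, and each of its components has the codimension of the orbit.\qed
\end{corollary}

\section{Newton stratifications}

\subsection{Group theoretic preparations}

\subsubsection{}\label{BG}
Let $i$ run over the $\sigma$-orbits of simple roots, and let $\omega_i$ be the
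sum of the corresponding fundamental weights. Call $i$ a \emph{break} of
$[b]$ if the roots in $i$ do not vanish on $\nu(b)$. For $[b]\in B(G,\mu)$
put
\[a_i(b)=\langle\omega_i,\mu-\nu(b)\rangle\geq0.\]
These numbers determine $[b]$, and $[b']\leq[b]$ means $a_i(b')\geq a_i(b)$
for all $i$. We use two root theoretic facts due to Chai and Kottwitz
(\cite{Ch} section 7, \cite{Ko06}; see \cite{Ha15} 3.3--3.4 for unramified
groups). First, $a_i(b)$ is an integer if $i$ is a break. Second,
\begin{equation}\label{e}
e(b):=\sum_i\lceil a_i(b)\rceil=\langle\rho,\mu-\nu(b)\rangle+\tfrac12\df(b).
\end{equation}
Thus the dimension in Theorem \ref{A} is $d-e(b)$.

\begin{lemma}\label{break}
If $[b]\not\leq[b']$, then $a_i(b)<a_i(b')$ for some break $i$ of $[b]$. In
particular, $[b']<[b]$ implies $e(b')>e(b)$.
\end{lemma}

\begin{proof}
Write $\nu(b)-\nu(b')=\gamma_+-\gamma_-$, where $\gamma_\pm$ are non-negative
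combinations of disjoint sets of simple coroots. Then $\gamma_+\neq0$, so some
simple root $\alpha$ in its support has $\langle\alpha,\gamma_+\rangle>0$. As
$\langle\alpha,\gamma_-\rangle\leq0\leq\langle\alpha,\nu(b')\rangle$, the orbit
$i$ of $\alpha$ is the required break. The last assertion follows because
$a_i(b)\in\Z$.
\end{proof}

\subsubsection{}\label{admissible}
Call a subgroup $I\subset K$ \emph{admissible} if it is the preimage of a
closed subgroup of some $K_m$. For admissible $I'\subset I$, the dimension
$\dim I/I'$ is computed in any $K_m$ with $m$ large. Given $b\in K\mu'(p)K$ and
an admissible $I$, put $F(h)=b\sigma(h)b^{-1}$ and
\[I'=I\cap F^{-1}(I),\qquad
Z(Ib)=\{g\in K\mid g\mu'(p)\text{ is $K$-$\sigma$-conjugate into }Ib\}.\]

\begin{lemma}\label{sweep}
The group $I'$ is admissible. For large $m$, the set $Z(Ib)$ is the preimage
of an $E_m$-stable constructible set $Z_m\subset K_m$, and
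$\codim Z_m\geq d-\dim I/I'$.
\end{lemma}

\begin{proof}
After $\sigma$-conjugating $b$, and conjugating $I$, by an element of $K$, we
may assume $b=g\mu'(p)$. Then $I'=\{h\in I\cap H\mid\Phi(h)\in g^{-1}Ig\}$,
which is admissible by \eqref{coord}. We have $Z(Ib)=H*(Ig)$, and $Ig$ is
stable under $I'$. Take $m$ with $\ker(K\to K_m)\subset I'$. Let $I_m\subset
K_m$ be the image of $I$ and $E'\subset E_m$ that of $I'$. Then $Z(Ib)$ is the
preimage of the image $Z_m$ of
\begin{equation}\label{contracted}
E_m\times^{E'}I_mg\to K_m.
\end{equation}
As $\dim E_m/E'=\dim H/I'=\dim K/I'-d$, the source has dimension
$\dim K_m-d+\dim I/I'$.
\end{proof}

\subsection{The dimension estimate}

\subsubsection{}
Let $\fa=X_*(T)_\R$ be the standard apartment. The normalizer of $T$ in $G(L)$
acts on it, with $\chi(p)$ translating by $\chi$, and so does $\sigma$. For
$\xi\in\fa$, let $G_\xi$ be the parahoric subgroup generated by $T(W)$ and the
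$u_\alpha(p^nW)$ with $n\geq\alpha(\xi)$. Thus $G_0=K$. If $\tau$ normalizes
$T$, we write $F=\tau\sigma$ both for the affine map of $\fa$ and for the
automorphism $h\mapsto\tau\sigma(h)\tau^{-1}$, so that $F(G_\xi)=G_{F\xi}$.

If no $\alpha(\xi)$ is an integer, $G_\xi$ is an Iwahori subgroup, and its
factorization gives
\begin{equation}\label{Ixi}
I_\xi:=K\cap G_\xi=\prod_{\alpha(\xi)<0}u_\alpha(W)\cdot T(W)\cdot
\prod_{\alpha(\xi)>0}u_\alpha(p^{\lceil\alpha(\xi)\rceil}W).
\end{equation}
This group is admissible. We now fix $[b]\in B(G,\mu)$ and write
$\nu=\nu(b)$.

\begin{definition}
Let $\tau\in[b]$ normalize $T$, let $F=\tau\sigma$, and let $\xi\in\fa$. The
pair $(\tau,\xi)$ is \emph{adapted} if
\begin{enumerate}
\item[(a)] $\lambda:=F(0)$ lies in the Weyl orbit of $\mu'$;
\item[(b)] $F(\xi+j\nu)=\xi+(j+1)\nu$ for all $j\in\Z$;
\item[(c)] $\alpha(\xi+j\nu)\notin\Z$ for all roots $\alpha$ and $j\in\Z$, and
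$\alpha(\xi)>1$ whenever $\alpha(\nu)>0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{cover}
Every element of $[b]\cap K\mu'(p)K$ is $K$-$\sigma$-conjugate into
$I_\xi\tau$ for some adapted pair $(\tau,\xi)$. Finitely many pairs suffice.
\end{lemma}

\begin{proof}
Denote the element by $b$. Let $M$ be the centralizer of $\nu$, and $N$ the
unipotent group whose roots are those with $\alpha(\nu)<0$. The class $[b]$
contains a basic element of $M(L)$ with Newton point $\nu$, and basic classes
of $M$ are classified by $\pi_1(M)_\sigma$ (\cite{Ko85} 6.2, 5.6). So we may
take this element to be a lift $\tau$ of a length zero element of the extended
affine Weyl group of $M$. Then $F=\tau\sigma$ preserves an open alcove
$\mathfrak{c}\subset\fa$ of $M$, its Iwahori subgroup $I_M$, and the group
$Q=N(L)I_M$.

Write $b=g^{-1}\tau\sigma(g)$. The Iwasawa and Iwahori decompositions give
$g\in QtK$ with $t\in T(L)$. Replace $\tau$ by $t^{-1}\tau\sigma(t)$,
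$\mathfrak{c}$ by $t^{-1}\mathfrak{c}$, and $b$ by a $K$-$\sigma$-conjugate.
Then $g\in Q$, and so $b\tau^{-1}=g^{-1}F(g)\in Q$.

For some $n\geq1$ the map $F^n$ is translation by $n\nu$. Hence
$\eta\mapsto F\eta-\nu$ has finite order. It preserves the convex set
$\mathfrak{c}$, so it has a fixed point $\xi\in\mathfrak{c}$, and (b) holds.
Adding to $\xi$ a large generic real multiple of $\nu$, we obtain (c) and also
$b\tau^{-1}\in G_{\xi+\nu}$.

Let $B'$ be the Borel subgroup whose roots are those with $\alpha(\xi)<0$. By
(c), $B'(W)$ lies in $I_\xi$ and in $G_{\xi+\nu}$. As $\mu'$ is minuscule,
$K\mu'(p)K/K$ is a flag variety of $G_k$. Its Bruhat decomposition gives
$b\in h\lambda(p)K$ with $h\in B'(W)$ and $\lambda$ conjugate to $\mu'$. Thus
$\lambda(p)$ and $\tau$ both lie in $G_{\xi+\nu}bK$. Such double cosets are
indexed by $X_*(T)$, so $\tau K=\lambda(p)K$, which is (a). Now
$b=h\tau\sigma(h')$ with $h'\in K$. We have
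$F(h')=h^{-1}b\tau^{-1}\in G_{\xi+\nu}=F(G_\xi)$, so $h'\in I_\xi$, and
\[h'b\sigma(h')^{-1}=h'h\tau\in I_\xi\tau.\]

By (a) there are finitely many $\tau$ modulo $T(W)$. For $\xi$ in a given Weyl
chamber, $I_\xi$ depends only on the positive integers
$\lceil\alpha(\xi)\rceil$ in \eqref{Ixi}, and it shrinks as they grow. A subset
of $\mathbb{N}^r$ has finitely many minimal elements. So there are finitely
many adapted pairs whose sets $I_\xi\tau$ contain all the others.
\end{proof}

\begin{lemma}\label{count}
Let $(\tau,\xi)$ be adapted, $I=I_\xi$ and $I'=I\cap F^{-1}(I)$. Then
\[\dim I/I'\leq\langle\rho,\mu+\nu\rangle-\tfrac12\df(b).\]
\end{lemma}

\begin{proof}
In this proof $\alpha>0$ means $\alpha(\xi)>0$, and $\rho_\xi$ is the half-sum
of these roots. By (c), $\nu$ is dominant for this order too, so
$\langle\rho_\xi,\nu\rangle=\langle\rho,\nu\rangle$. Put
\[A=\{\alpha>0\mid\alpha(\lambda)=1\},\qquad
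D=\{\alpha\in A\mid\alpha(\xi)<1\}.\]
By (c) the roots in $D$ vanish on $\nu$. So for every $j\geq0$, $D$ is the set
of $\alpha>0$ with $\alpha(\xi+j\nu-\lambda)<0$. The roots take the values
$0,\pm1$ on $\lambda$, and exactly $d$ of them take the value $1$. Hence
\[|A|=\langle\rho,\mu\rangle+\langle\rho_\xi,\lambda\rangle.\]
The lemma therefore follows from the three claims below. Let $F_0=F-\lambda$
be the linear part of $F$.

\emph{Claim 1: $\dim I/I'\leq|A|-|D|$.} By \eqref{Ixi}, $\dim I/I'$ is at most
the number of groups $u_\beta(p^nW)$ contained in $I$ but not in $F^{-1}(I)$.
As $F$ permutes these groups, we may count those contained in
$F(I)=G_\lambda\cap G_{\xi+\nu}$ but not in $I$. They are given by the
$(\beta,n)$ with
\[\max\bigl(\beta(\lambda),\beta(\xi+\nu)\bigr)\leq n<
\max\bigl(0,\beta(\xi)\bigr).\]
If $\beta>0$ there is no solution, since $\beta(\nu)\geq0$. If
$\beta=-\alpha<0$, the conditions say that $n=-1$, $\alpha(\lambda)=1$ and
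$\alpha(\xi+\nu)>1$. So the solutions correspond to $A\setminus D$.

\emph{Claim 2: $\langle2\rho_\xi,\lambda\rangle=
\langle2\rho_\xi,\nu\rangle+|D|$.} The function
$f(\eta)=\sum_{\alpha>0}\lfloor|\alpha(\eta)|\rfloor$ is $F_0$-invariant,
because $F_0$ permutes the pairs $\pm\alpha$. Let $\eta=\xi+(j+1)\nu$ with
$j\geq0$. For $\alpha>0$, the number $\lfloor|\alpha(\eta-\lambda)|\rfloor$
equals $\lfloor\alpha(\eta)\rfloor-\alpha(\lambda)$ if $\alpha\notin D$, and is
one more than this if $\alpha\in D$. By (b),
\[f(\xi+j\nu)=f(\eta-\lambda)=
f\bigl(\xi+(j+1)\nu\bigr)-\langle2\rho_\xi,\lambda\rangle+|D|.\]
So $f(\xi+j\nu)$ is an arithmetic progression with difference
$\langle2\rho_\xi,\lambda\rangle-|D|$. It also equals
$j\langle2\rho_\xi,\nu\rangle+O(1)$, and the claim follows.

\emph{Claim 3: $|D|\geq\df(b)$.} Write $F_0=w\sigma_\xi$, where $w$ is in the
Weyl group and $\sigma_\xi$ is the Weyl conjugate of $\sigma$ preserving the
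chamber of $\xi$. Exactly $|D|$ root hyperplanes separate $\xi$ from
$F_0\xi=\xi+\nu-\lambda$. Hence $w$ is a product of $|D|$ reflections, and
$F_0-\sigma_\xi$ has rank at most $|D|$. The cocharacters fixed by $F_0$
generate a split torus of $J_\tau\cong J_b$. Therefore
\[\mathrm{rank}_{\Q_p}J_b\geq\dim\fa^{F_0}\geq\dim\fa^\sigma-|D|
=\mathrm{rank}_{\Q_p}G-|D|.\qedhere\]
\end{proof}

\subsection{Newton strata on Shimura varieties}

By (H2), $S_1$ carries an $F$-isocrystal with $G$-structure. Its classes lie in
$B(G,\mu)$, and $\bigcup_{[b']\leq[b]}S_1^{b'}$ is closed (\cite{RR} Theorems
4.2 and 3.6). So the strata are locally closed, and every irreducible closed
subset of $S_1$ has a generic class. We write $a_i(x)$ for $a_i(b_x)$.

\begin{proposition}\label{bound}
Every component of $S_1^b$ has codimension at least $e(b)$.
\end{proposition}

\begin{proof}
Take the finitely many pairs of Lemma \ref{cover}. By Lemmas \ref{sweep} and
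\ref{count} and by \eqref{e}, for large $m$ the sets $Z(I_\xi\tau)$ come from
subsets of $K_m$ of codimension at least $e(b)$. In a chart, their preimages
cover $S_1^b$. Apply Corollary \ref{transfer}.
\end{proof}

The next two lemmas are known (\cite{Ha17} section 2.1; \cite{Lee,KMS}). We
include their short proofs.

\begin{lemma}\label{purity}
Let $Y\subset S_1$ be closed and irreducible, with generic class $[b]$, and
let $i$ be a break of $[b]$. Then $\{y\in Y\mid a_i(y)>a_i(b)\}$ is closed, and
its components have codimension one in $Y$.
\end{lemma}

\begin{proof}
For an $F$-crystal on an integral noetherian $\mathbb{F}_p$-scheme, the closed
set where a given break point of the generic Newton polygon disappears is
empty or of pure codimension one (\cite{Ya} Theorem 1.1). Apply this, after a
Tate twist, to the irreducible representation of $G_{\Q_p}$ of highest weight
$n\omega_i$, for a sufficiently divisible $n$. The largest slope at $y$ is
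$n\langle\omega_i,\nu(b_y)\rangle$. Generically it has multiplicity one,
because $i$ is a break. The resulting break point disappears exactly where the
largest slope drops.
\end{proof}

\begin{lemma}\label{basic}
The basic stratum of $S_1$ is non-empty.
\end{lemma}

\begin{proof}
By weak approximation, $\bG_1$ has a maximal $\Q$-torus $T_1$ which is
anisotropic modulo the center over $\Q_p$, and through which some $h\in X_1$
factors. The abelian variety at $[h,1]$ has complex multiplication, hence
potentially good reduction. By the finiteness in (H1), the point extends to a
point of $\ES_1$ over a finite extension of $O$. After a further finite
extension, its Galois representation commutes with the quasi-isogenies given
by $T_1(\Q)$, and so takes values in $T_1(\Q_p)$. By (H3), the class of the
reduction comes from $B(T_1)$. Its Newton point is thus a rational cocharacter
of $T_1$ defined over $\Q_p$, and hence is central.
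\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Corollary \ref{reduction} we may work on $S_1$. Let $x\in S_1(k)$ with
$[b_x]\leq[b]$. We claim that $x$ lies on an irreducible closed set $Y$ of
codimension $e(b)$ with generic class $[b]$.

We construct irreducible closed sets $Y_0\supset Y_1\supset\cdots$ through
$x$, where $Y_j$ has codimension $j$ and generic class $[b_j]$. Let $Y_0$ be
the component of $S_1$ containing $x$. If $[b_j]\not\leq[b]$, Lemma
\ref{break} gives a break $i_j$ of $[b_j]$ with
\[n_j:=a_{i_j}(b_j)<a_{i_j}(b)\leq a_{i_j}(x).\]
By Lemma \ref{purity} we can take for $Y_{j+1}$ a component through $x$ of the
locus in $Y_j$ where $a_{i_j}>n_j$. The pairs $(i_j,n_j)$ are distinct, since
$a_{i_j}>n_j$ on all later sets. Each $n_j$ is an integer in $[0,a_{i_j}(b))$,
so there are at most $e(b)$ such pairs. The process therefore stops at some
$r\leq e(b)$ with $[b_r]\leq[b]$. Proposition \ref{bound} gives
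$e(b_r)\leq r\leq e(b)$. By Lemma \ref{break}, $[b_r]=[b]$ and $r=e(b)$, which
proves the claim.

The claim gives the closure relation. With Proposition \ref{bound} it shows
that $\overline{S_1^b}$ has pure codimension $e(b)$. Applied to a basic point,
which exists by Lemma \ref{basic}, it shows that $S_1^b\neq\emptyset$.
Finally, let $x\in\overline{S_1^b}\setminus S_1^b$. By Lemma \ref{break},
$a_i(x)>a_i(b)$ for some break $i$ of $[b]$. Lemma \ref{purity} then gives a
closed subset of $Y$ of pure codimension one which contains $x$ and misses
$S_1^b$. So the boundary has pure codimension one.
\end{proof}

\section{Ekedahl-Oort stratifications}

\subsection{$G$-zips}

Let $U_+$ be the unipotent radical of $P_k$, and $U_-$ its opposite. By
\eqref{coord}, $E_1$ consists of the pairs $(lu_+,\sigma(l)u_-)$ with $l$
centralizing $\mu$, $u_+\in U_+$ and $u_-\in\sigma(U_-)$. This is the zip group
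of $(G,\mu)$, whose orbits on $K_1=G_k$ classify the $G$-zips of type $\mu$
over $k$. The zip of the crystal $g\mu'(p)$ corresponds to $g$ modulo $p$.
Pink, Wedhorn and Ziegler (\cite{PWZ1}, \cite{PWZ2} section 3) prove that the
orbits $G^w$ are indexed by $w\in{}^JW_G$, with representatives in the Weyl
group, and that
\[\codim G^w=d-l(w),\qquad \overline{G^w}=\bigcup_{w'\preceq w}G^{w'}.\]
The same holds for $G_1$, so the orbits for $G_1$ and $G$ correspond
bijectively.

\subsection{Ekedahl-Oort strata on Shimura varieties}

\begin{proof}[Proof of Theorem \ref{B}]
We may work on $S_1$. In a chart with $m=1$, the stratum $S_1^w$ is
$g_1^{-1}(G^w)$. By Corollary \ref{transfer} it is smooth and locally closed,
with the stated dimension and closure. Along $S_1^w$ the $G_1$-zip is
geometrically constant, and hence so is $\A[p]$. By (H1), $S_1^w$ therefore
maps quasi-finitely to a single Ekedahl-Oort stratum of the Siegel variety.
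That stratum is quasi-affine (\cite{Oo} Theorem 1.2), and so is $S_1^w$ by
Zariski's main theorem. Non-emptiness for $p>2$ follows from that of the
leaves, proved below.
\end{proof}

\section{Central leaves}

\subsection{Group theoretic preparations}

\begin{proposition}\label{orbit}
Let $b=g\mu'(p)$ with $g\in K$. For large $m$, the orbit $H*g$ is the preimage
of an $E_m$-orbit in $K_m$ of codimension $d-\langle2\rho,\nu(b)\rangle$.
\end{proposition}

\begin{proof}
Let $F$ be as in \ref{admissible}. It makes $\g_L$ an isocrystal, whose
non-zero slopes are the non-zero numbers $\langle\alpha,\nu(b)\rangle$. Choose
an $F$-stable lattice $\fl_+$ in the part of slopes $\geq0$, and an
$F^{-1}$-stable lattice $\fl_-$ in the part of slopes $<0$. Put
\[\fl=\fl_+\oplus\fl_-,\qquad
\fl'=\fl\cap F^{-1}\fl=\fl_+\oplus F^{-1}\fl_-.\]
Then $\fl/\fl'$ has length $\langle2\rho,\nu(b)\rangle$. The map
$1-F:\fl'\to\fl$ is surjective: on $\fl_+$ because $k$ is algebraically closed,
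and on the other summand because $F^{-1}$ is topologically nilpotent there.

For large $n$, the sets $I(n)=\exp(p^n\fl)$ and $I(n)'=\exp(p^n\fl')$ are
admissible subgroups with $\dim I(n)/I(n)'=\langle2\rho,\nu(b)\rangle$. Indeed,
they lie between two congruence subgroups whose levels differ by a bounded
amount, and on the quotient of these $\exp$ is additive. Likewise
$I(n)/I(n+1)\cong\fl/p\fl$. So for $u\in I(n)$ there is $h\in I(n)'$ with
$h^{-1}uF(h)\in I(n+1)$. Iterating and passing to the limit, we find
$h\in I(n)'$ with $u=hF(h)^{-1}$.

Thus $I=I(n)$ satisfies $Ig=I'*g$, and $Z(Ib)=H*g$. By the proof of Lemma
\ref{sweep}, it remains to show that the map \eqref{contracted}, whose source
is now homogeneous under $E_m$, has a finite fiber over $g$. This fiber is the
set of cosets $hI'\subset H$ with $h^{-1}*g\in I'*g$. Each of them meets the
stabilizer $K\cap J_b(\Q_p)$ of $g$. This group is compact, so it meets only
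finitely many cosets of the open subgroup $I'$.
\end{proof}

\subsection{Central leaves on Shimura varieties}

\begin{proof}[Proof of Theorem \ref{C}]
We may work on $S_1$. By Proposition \ref{orbit} and Corollary \ref{transfer},
each leaf is smooth and locally closed, with the stated dimension. Let
$x\in S_1^b(k)$ lie in the closure of $S_1^c$. For large $m$, the orbit of
$c(x)$ in $K_m$ lies in the closure of the orbit of $c$. The two orbits have
the same dimension, so they coincide, and $c(x)=c$. Hence $S_1^c$ is closed in
$S_1^b$.

Now let $p>2$. Kisin proves that, for $x\in S_1(k)$, every element of
$G_1(W)\sigma(\mu_1)(p)G_1(W)$ which is $\sigma$-conjugate to $b_x$ has the
form $b_y$ for some $y\in S_1(k)$ (\cite{Ki17} Proposition 1.4.4). By Theorem
\ref{A}, every element of this double coset therefore occurs. It remains to
see that each $H$-orbit in $K$ meets the image $K^\natural$ of $G_1(W)$. This
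image is normal and contains the $u_\alpha(W)$, so $K=T(W)K^\natural$. Given
$g\in t_0K^\natural$ with $t_0\in T(W)$, Lang's theorem provides $t\in T(W)$
with $tt_0\sigma(t)^{-1}=1$. Then $t*g=tg\sigma(t)^{-1}\in K^\natural$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch} C.-L. Chai, \emph{Newton polygons as lattice points}, Amer. J.
Math. 122 (2000).

\bibitem{GK} W. Goldring, J.-S. Koskivirta, \emph{Strata Hasse invariants,
Hecke algebras and Galois representations}, Invent. Math. 217 (2019).

\bibitem{GHKR} U. G\"ortz, T. Haines, R. Kottwitz, D. Reuman,
\emph{Dimensions of some affine Deligne-Lusztig varieties}, Ann. Sci. \'Ec.
Norm. Sup. 39 (2006).

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique II}, Publ. Math. IH\'ES 8 (1961).

\bibitem{Ha15} P. Hamacher, \emph{The geometry of Newton strata in the
reduction modulo $p$ of Shimura varieties of PEL type}, Duke Math. J. 164
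(2015).

\bibitem{Ha15b} P. Hamacher, \emph{The dimension of affine Deligne-Lusztig
varieties in the affine Grassmannian}, Int. Math. Res. Not. (2015).

\bibitem{Ha17} P. Hamacher, \emph{The almost product structure of Newton
strata in the deformation space of a Barsotti-Tate group with crystalline Tate
tensors}, Math. Z. 287 (2017).

\bibitem{Ho} M. Hoff, \emph{On parahoric $(\mathcal{G},\mu)$-displays},
arXiv:2311.00127.

\bibitem{IKY} N. Imai, H. Kato, A. Youcis, \emph{The prismatic realization
functor for Shimura varieties of abelian type}, preprint (2023).

\bibitem{KM} W. Kim, K. Madapusi Pera, \emph{2-adic integral canonical
models}, Forum Math. Sigma 4 (2016).

\bibitem{Ki10} M. Kisin, \emph{Integral models for Shimura varieties of
abelian type}, J. Amer. Math. Soc. 23 (2010).

\bibitem{Ki17} M. Kisin, \emph{Mod $p$ points on Shimura varieties of abelian
type}, J. Amer. Math. Soc. 30 (2017).

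\bibitem{KMS} M. Kisin, K. Madapusi Pera, S. W. Shin, \emph{Honda-Tate theory
for Shimura varieties}, Duke Math. J. 171 (2022).

\bibitem{Ko85} R. Kottwitz, \emph{Isocrystals with additional structure},
Compositio Math. 56 (1985).

\bibitem{Ko97} R. Kottwitz, \emph{Isocrystals with additional structure II},
Compositio Math. 109 (1997).

\bibitem{Ko06} R. Kottwitz, \emph{Dimensions of Newton strata in the adjoint
quotient of reductive groups}, Pure Appl. Math. Q. 2 (2006).

\bibitem{Lee} D. U. Lee, \emph{Nonemptiness of Newton strata of Shimura
varieties of Hodge type}, Algebra Number Theory 12 (2018).

\bibitem{Lo} T. Lovering, \emph{Filtered $F$-crystals on Shimura varieties of
abelian type}, arXiv:1702.06611.

\bibitem{MY} K. Madapusi, A. Youcis, \emph{On canonicity for integral models
of Shimura varieties with hyperspecial level}, arXiv:2604.06442.

\bibitem{Nie} S. Nie, \emph{Irreducible components of affine Deligne-Lusztig
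varieties}, arXiv:1809.03683.

\bibitem{Oo} F. Oort, \emph{A stratification of a moduli space of abelian
varieties}, in Moduli of abelian varieties, Progr. Math. 195 (2001).

\bibitem{PWZ1} R. Pink, T. Wedhorn, P. Ziegler, \emph{Algebraic zip data},
Doc. Math. 16 (2011).

\bibitem{PWZ2} R. Pink, T. Wedhorn, P. Ziegler, \emph{$F$-zips with additional
structure}, Pacific J. Math. 274 (2015).

\bibitem{RR} M. Rapoport, M. Richartz, \emph{On the classification and
specialization of $F$-isocrystals with additional structure}, Compositio Math.
103 (1996).

\bibitem{Sch} F. Schremmer, \emph{Generic Newton points and cordial elements},
arXiv:2205.02039.

\bibitem{SZ} X. Shen, C. Zhang, \emph{Stratifications in good reductions of
Shimura varieties of abelian type}, arXiv:1707.00439.

\bibitem{Vi06} E. Viehmann, \emph{The dimension of some affine Deligne-Lusztig
varieties}, Ann. Sci. \'Ec. Norm. Sup. 39 (2006).

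\bibitem{Vi13} E. Viehmann, \emph{Newton strata in the loop group of a
reductive group}, Amer. J. Math. 135 (2013).

\bibitem{Vi15} E. Viehmann, \emph{On the geometry of the Newton
stratification}, arXiv:1511.03156.

\bibitem{VWu} E. Viehmann, H. Wu, \emph{Central leaves in loop groups},
arXiv:1606.09444.

\bibitem{Ya} Y. Yang, \emph{An improvement of de Jong-Oort's purity theorem},
M\"unster J. Math. 4 (2011).

\bibitem{Zh18} C. Zhang, \emph{Ekedahl-Oort strata for good reductions of
Shimura varieties of Hodge type}, Canad. J. Math. 70 (2018).

\bibitem{Zh15} C. Zhang, \emph{Stratifications and foliations for good
reductions of Shimura varieties of Hodge type}, arXiv:1512.08102.

\bibitem{Zhu} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in
mixed characteristic}, Ann. of Math. 185 (2017).

\end{thebibliography}
\end{document}
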